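\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}

\title{Sharp Criteria for Synchrony in\\ Multi-Population Phase Oscillator Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sp}{\mathrm{S}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
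\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\hrule
\paragraph{Abstract.}
In a mean-field network of several populations of identical phase oscillators, the states in which every population is a Dirac mass form an invariant torus. Bick, B\"ohle and Kuehn gave sufficient conditions for this torus to be stable, and to attract nearby densities, when the coupling has a special phase-difference form. We treat all $C^1$ couplings of any order, with no assumption on the dynamics on the torus, and obtain conditions that are necessary and sufficient. They involve two extremal Lyapunov exponents of a massless test oscillator in each population. The first characterizes robust stability, which then holds with a linear estimate in every Wasserstein distance. Both together characterize robust attraction of nearby densities, and in fact all nearby atomless measures then converge. For rotation-equivariant networks we find the exact rate of convergence, and we show that near stable synchrony every solution of a generic such network converges to a cluster state. Finally, no effective criterion can cover the critical cases. When the first exponent vanishes, stability is undecidable for trigonometric polynomial couplings, and when the second vanishes, deciding attraction is NP-hard.
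\vspace{4mm}
\hrule

\section{Introduction}\label{sec:intro}

Whether synchrony survives small perturbations is among the first questions one asks about a network of oscillators. For finitely many identical oscillators the answer comes from a linearization. In the mean-field limit, where a population is a probability measure on the circle, this is no longer enough. A perturbation that is small in the Wasserstein distance can move a small fraction of the oscillators to any phase. These oscillators are not governed by the linearization, they act back on the rest of the network, and they may form clusters of their own.

Bick, B\"ohle and Kuehn~\cite{BBK} set up the mean-field dynamics of $M$ populations $\mu_1,\dots,\mu_M$ with arbitrary higher-order interactions and studied the set $\Sp^M$ of states in which each population is a Dirac mass. Their stability results concern networks in which an oscillator of population~$\sigma$ obeys
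\begin{equation}\label{eq:BBK}
\dot\phi=\omega_\sigma+\iiint g_\sigma(\alpha-\beta,\gamma-\phi)\ \d\mu^{(r^\sigma)}(\alpha)\,\d\mu^{(r^\sigma)}(\beta)\,\d\mu_\sigma(\gamma),
\end{equation}
where $\mu^{(r^\sigma)}$ is a product of some of the $\mu_\tau$. Their main theorem says that $\Sp^M$ is stable if $\partial_\gamma g_\sigma(0,0)>0$ for all $\sigma$ \cite[Theorem~3.13]{BBK}. If in addition $\partial_\gamma g_\sigma$ is Lipschitz and $g_\sigma(0,\cdot)-g_\sigma(0,0)$ has exactly two zeros, both simple, then nearby absolutely continuous measures converge to $\Sp^M$ \cite[Theorem~3.18]{BBK}. They also show that one cannot expect all nearby measures to converge. The form~\eqref{eq:BBK} forces synchronized populations to rotate independently at constant speeds. It excludes direct sinusoidal coupling between populations, as well as the triplet term $\sin(2\phi_j-\phi_l-\phi_k)$ of~\cite{SA}.

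More is known for particular models and for smaller classes of perturbations. In the Kuramoto model, atomless measures with nonzero order parameter synchronize~\cite{BCM,FL}. Exponential rates were proved in~\cite{MP}, and in~\cite{CLPR} for attention dynamics close to the Kuramoto model. The best Kuramoto rates known to us are those of Chen, Lin and Parmaksiz~\cite{CLP}, which lose an arbitrarily small amount in the exponent, and those of Kuehn and Landi~\cite{KL} for Poisson kernels. For general interactions, Fellner and Raoul~\cite{FR} proved local stability of sums of Dirac masses in gradient systems, and S\'elley and Tanzi~\cite{ST} proved stability of synchrony near uniformly attracting sets for several populations of coupled maps. Both works require the perturbation to move every particle by a small distance. In finite dimensions, the stability of an invariant manifold is governed by the normal Lyapunov exponents of all its ergodic measures~\cite{ABS}. For clusters of oscillators these are called evaporation exponents~\cite{PPM}.

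We remove the structural assumption~\eqref{eq:BBK}, so that the motion on $\Sp^M$ may be any flow on a torus. To each population we attach two numbers. The number $a_\sigma$ is the weakest rate at which a massless test oscillator is attracted to the synchronized cluster, and $b_\sigma$ is the weakest rate at which test oscillators that avoid the cluster separate from one another. Call a property \emph{robust} if it persists under small changes of the velocity fields. Our main result, Theorem~\ref{thm:main}, is that for every $C^1$ coupling
\begin{align*}
\Sp^M\text{ is robustly stable}&\iff a_\sigma>0\text{ for all }\sigma,\\
\Sp^M\text{ is robustly stable and robustly attracts nearby densities}&\iff a_\sigma,b_\sigma>0\text{ for all }\sigma.
\end{align*}
The second condition is also equivalent to an exponential estimate for the given network alone. Four further results complete the picture. First, stability holds with a linear bound in every Wasserstein distance (Theorem~\ref{thm:stable}), whereas the proof in~\cite{BBK} gives a square-root bound in~$W_1$. Second, when $a_\sigma,b_\sigma>0$ we identify exactly which nearby measures converge (Theorem~\ref{thm:attract}), and for equivariant networks, which include~\eqref{eq:BBK}, we give matching upper and lower bounds on the rate (Theorem~\ref{thm:rate}). Third, we replace the hypothesis of two zeros by a generic one and describe the limit of every nearby solution (Theorem~\ref{thm:cluster}). Fourth, we show that there is no effective criterion without the word ``robust'': at $a_\sigma=0$ stability is undecidable, by a reduction to a recent theorem of Korda~\cite{Korda}, and even within~\eqref{eq:BBK} both critical cases are NP-hard (Theorems~\ref{thm:undecidable} and~\ref{thm:NP}).

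Section~\ref{sec:test} introduces the test flow and proves estimates for its perturbations. Section~\ref{sec:sync} contains the results on stability, attraction, rates and clusters. The critical cases are the subject of Section~\ref{sec:critical}. Section~\ref{sec:examples} applies the results to specific networks, including a class in which the critical cases can be settled, and Section~\ref{sec:outlook} lists what remains open.

\section*{Notation}

Let $\S=\R/2\pi\Z$ and $[M]=\{1,\dots,M\}$. We write $|\psi|$ for the distance from $\psi\in\S$ to $0$, $|I|$ for the length of an arc, $\Leb$ for normalized Lebesgue measure and $\mathcal P(\S)$ for the compact space of probability measures on $\S$. For $\mu\in\mathcal P(\S)^M$ and a multi-index $s\in[M]^R$, put $\mu^{(s)}=\mu_{s_1}\otimes\dots\otimes\mu_{s_R}$. For $\theta\in\S^M$ put $\delta_\theta=(\delta_{\theta_1},\dots,\delta_{\theta_M})$. The set of Dirac masses is $\Sp$, and for $1\le p\le\infty$ the Wasserstein distances to synchrony are
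\[
W_p(\mu_\sigma,\Sp)=\min_{\theta\in\S}\big\|\,|\cdot-\theta|\,\big\|_{L^p(\mu_\sigma)},\qquad d_p(\mu)=\max_{\sigma\in[M]}W_p(\mu_\sigma,\Sp).
\]
Invariant measures are probability measures. The constants $C,c>0$ may change from line to line, and $u\asymp v$ means $cv\le u\le Cv$. A trajectory \emph{ends up} in a set if it stays there from some time on.

\section{The Characteristic System and its Test Flow}\label{sec:test}

\subsection{The Characteristic System}

A \emph{network} $\K$ is given by multi-indices $s^\sigma$ of any lengths $R_\sigma$ and coupling functions $G_\sigma\in C^1(\S^{R_\sigma}\times\S)$, $\sigma\in[M]$. Intrinsic frequencies are included in $G_\sigma$. The velocity fields are
\begin{equation}\label{eq:K}
(\K_\sigma\mu)(\phi)=\int G_\sigma(\alpha,\phi)\ \d\mu^{(s^\sigma)}(\alpha),
\end{equation}
and a solution with initial state $\mu^\ini$ satisfies
\[
\partial_t\Phi_\sigma(t,\xi)=(\K_\sigma\mu(t))(\Phi_\sigma(t,\xi)),\qquad \Phi_\sigma(0,\xi)=\xi,\qquad \mu_\sigma(t)=\Phi_\sigma(t,\cdot)\#\mu_\sigma^\ini .
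\]
By~\cite[Section~2]{BBK}, $(\K_\sigma\mu)(\phi)$ is Lipschitz in $\mu$ for the distance $W_1$, and there is a unique global solution, which depends continuously on $\mu^\ini$. Finite networks correspond to empirical measures. The sum of two networks is a network, as one sees by concatenating the multi-indices. We compare networks by their velocity fields:
\begin{equation}\label{eq:norm}
\|\tilde\K-\K\|=\max_\sigma\sup_\mu\|\tilde\K_\sigma\mu-\K_\sigma\mu\|_{C^1(\S)} .
\end{equation}

\begin{definition}
The set $\Sp^M$ is \emph{stable} if $\sup_{t\ge0}d_1(\mu(t))\to0$ as $d_1(\mu^\ini)\to0$. It is \emph{almost asymptotically stable} if moreover $d_1(\mu(t))\to0$ as $t\to\infty$ whenever $d_1(\mu^\ini)$ is small enough and all $\mu^\ini_\sigma$ are absolutely continuous. It has either property \emph{robustly} if it has it for every network sufficiently close to $\K$.
\end{definition}

\subsection{The Test Flow}

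On $\Sp^M$ the dynamics is $\dot\theta=f(\theta)$, where $f_\sigma(\theta)=(\K_\sigma\delta_\theta)(\theta_\sigma)$. Add to population $\sigma$ a massless oscillator at phase $\theta_\sigma+\psi$. This gives the $\sigma$th \emph{test flow} on $X=\S^M\times\S$,
\begin{equation}\label{eq:test}
\dot\theta=f(\theta),\qquad \dot\psi=F_\sigma(\theta,\psi):=(\K_\sigma\delta_\theta)(\theta_\sigma+\psi)-(\K_\sigma\delta_\theta)(\theta_\sigma),
\end{equation}
which leaves $\Delta=\{\psi=0\}$ invariant. For an invariant measure $m$ of~\eqref{eq:test} let $\lambda(m)=\int\partial_\psi F_\sigma\,\d m$, and define
\[
a_\sigma=-\max\{\lambda(m):m(\Delta)=1\},\qquad b_\sigma=\inf\{\lambda(m):m(\Delta)=0\},
\]
with $\inf\emptyset=\infty$. The invariant measures carried by a compact set form a compact set, so $\lambda$ attains its extrema there, and it does so at ergodic measures.

\begin{example}\label{ex:equiv}
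Call a network \emph{equivariant} if rotating each $\mu_\tau$ by an arbitrary angle $\beta_\tau$ rotates $\K_\sigma\mu$ by $\beta_\sigma$. Then $F_\sigma$ does not depend on $\theta$, and every invariant measure lies over the zeros of $F_\sigma$. Hence
\[
a_\sigma=-F_\sigma'(0),\qquad b_\sigma=\inf\{F_\sigma'(z):F_\sigma(z)=0,\ z\ne0\}.
\]
The networks~\eqref{eq:BBK} are equivariant, with $F_\sigma(\psi)=g_\sigma(0,-\psi)-g_\sigma(0,0)$. For them, $a_\sigma>0$ is the hypothesis of~\cite[Theorem~3.13]{BBK}, and $a_\sigma,b_\sigma>0$ is the condition on the zeros in~\cite[Theorem~3.18]{BBK}.
\end{example}

\subsection{Perturbations of the Test Flow}

\begin{definition}
An \emph{$\eps$-perturbation} of the $\sigma$th test flow on a time interval consists of a $C^1$ curve $\theta(t)$ and a function $\tilde F(t,\psi)$, continuous together with $\partial_\psi\tilde F$, such that
\[
\tilde F(t,0)=0,\qquad|\dot\theta-f(\theta)|\le\eps,\qquad\|\tilde F(t,\cdot)-F_\sigma(\theta(t),\cdot)\|_{C^1(\S)}\le\eps .
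\]
Its \emph{oscillators} are the solutions of $\dot\psi=\tilde F(t,\psi)$, viewed as curves $(\theta(t),\psi(t))$ in $X$. We write $\Psi_{t,s}$ for the flow of this equation from time $s$ to time $t$, and $\Psi_t=\Psi_{t,0}$.
\end{definition}

As in~\cite[Lemma~3.15]{BBK}, we describe a solution $\mu(t)$ of a network $\tilde\K$ relative to reference oscillators. Choose $\theta(0)\in\S^M$, let $\theta_\sigma(t)=\Phi_\sigma(t,\theta_\sigma(0))$, and let $\nu_\sigma(t)$ be $\mu_\sigma(t)$ rotated by $-\theta_\sigma(t)$. Then $\nu_\sigma(t)=\Psi^\sigma_t\#\nu_\sigma(0)$, where the \emph{relative flow} $\Psi^\sigma$ is generated by
\[
\tilde F_\sigma(t,\psi)=(\tilde\K_\sigma\mu(t))(\theta_\sigma(t)+\psi)-(\tilde\K_\sigma\mu(t))(\theta_\sigma(t)).
\]
Put $D(t)=\max_\sigma\int|\psi|\,\nu_\sigma(t,\d\psi)$. Then $d_1(\mu(t))\le D(t)$, with equality at $t=0$ for a suitable $\theta(0)$.

\begin{lemma}\label{lem:rel}
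For every $\eps>0$ there is $\eps'>0$ such that the relative flows are $\eps$-perturbations of the test flows of $\K$ whenever $\|\tilde\K-\K\|\le\eps'$ and for as long as $D(t)\le\eps'$.
\end{lemma}

\begin{proof}
We have $W_1(\mu_\tau(t),\delta_{\theta_\tau(t)})\le D(t)$, and $\mu\mapsto\K_\sigma\mu\in C^1(\S)$ is uniformly continuous.
\end{proof}

The next lemma is a version for approximate orbits of the semi-uniform ergodic theorem~\cite{SS}.

\begin{lemma}\label{lem:avg}
Let $K\subset X$ be compact and $c\in\R$, and suppose that $\lambda(m)<c$ for all invariant measures carried by $K$. There are $\eps,C>0$ such that every oscillator of an $\eps$-perturbation that stays within $\eps$ of $K$ during $[s,t]$ satisfies $\Psi_{t,s}'(\psi(s))\le Ce^{c(t-s)}$. If instead $\lambda(m)>c$ for all these measures, then $\Psi_{t,s}'(\psi(s))\ge C^{-1}e^{c(t-s)}$.
\end{lemma}

\begin{proof}
If the first claim fails, there are oscillators $x_n=(\theta_n,\psi_n)$ of $1/n$-perturbations that stay within $1/n$ of $K$ during $[s_n,t_n]$ and satisfy
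\[
\int_{s_n}^{t_n}\partial_\psi\tilde F_n(t,\psi_n(t))\,\d t>n+c(t_n-s_n).
\]
The integrand is bounded, so $t_n-s_n\to\infty$. Let $m$ be a limit point of the normalized occupation measures of the $x_n$. It is carried by $K$, and $\lambda(m)\ge c$. For fixed $h$, Gronwall's lemma shows that $x_n(t+h)$ differs by $O(1/n)$ from the image of $x_n(t)$ under the time-$h$ map of~\eqref{eq:test}. Hence $m$ is invariant, a contradiction. The second claim is proved in the same way.
\end{proof}

\begin{lemma}\label{lem:arc}
Let $K\subset X$ be compact and $c>0$, and suppose that $\lambda(m)<-c$ for all invariant measures carried by $K$. There are $\eps,\eta,C>0$ with the following property. If an oscillator of an $\eps$-perturbation stays within $\eps$ of $K$ during $[s,t]$, then every arc $I\ni\psi(s)$ with $|I|\le2\eta$ satisfies $|\Psi_{t,s}I|\le Ce^{-c(t-s)}|I|$. If instead $\lambda(m)>c$ for all these measures, the same bound holds for $|\Psi_{s,t}I|$ and arcs $I\ni\psi(t)$.
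\end{lemma}

\begin{proof}
Let $2\eps$ and $C\ge1$ be the constants of Lemma~\ref{lem:avg}, and take $2C\eta<\eps$. As long as the moving arc has length at most $\eps$, all its points are within $2\eps$ of $K$. The derivative bound then gives the claimed estimate, which keeps the length below $\eps$. For the second statement, reverse time.
\end{proof}

\section{Synchrony and its Stability}\label{sec:sync}

\subsection{Stability}

\begin{lemma}\label{lem:capture}
Let $0<a_\sigma'<a_\sigma$ for all $\sigma$. There are $\eta,C>0$ such that, for small $\eps$, the oscillators of every $\eps$-perturbation of the $\sigma$th test flow satisfy
\begin{equation}\label{eq:capture}
|\psi(t)|\le Ce^{-a_\sigma'(t-s)}|\psi(s)|\qquad\text{if }t\ge s\text{ and }|\psi(s)|\le2\eta .
\end{equation}
Moreover, for every small $\eps$ the following holds once $\|\tilde\K-\K\|$ and $D(0)$ are small enough: the relative flows are $\eps$-perturbations on $[0,\infty)$, and
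\begin{equation}\label{eq:pointwise}
|\Psi^\sigma_t(\xi)|\le C|\xi|\qquad\text{for all }\xi\in\S,\ t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:arc}, applied to $K=\Delta$ and the oscillator $\psi\equiv0$, shows that the short arc between $0$ and $\psi(s)$ contracts as in~\eqref{eq:capture}. Enlarge $C$ so that $C\ge\max(1,\pi/\eta)$. Take $\eps'$ from Lemma~\ref{lem:rel}, and let $\|\tilde\K-\K\|\le\eps'$ and $D(0)\le\eps'/2C$. As long as $D\le\eps'$, the bound~\eqref{eq:pointwise} holds: for $|\xi|\le\eta$ by~\eqref{eq:capture}, and for $|\xi|>\eta$ because $|\Psi^\sigma_t(\xi)|\le\pi$. Integrating it gives $D(t)\le CD(0)\le\eps'/2$. So $D$ never reaches $\eps'$.
\end{proof}

\begin{theorem}\label{thm:stable}
If $a_\sigma>0$ for all $\sigma$, there is a constant $C$ such that all solutions of all networks sufficiently close to $\K$ satisfy
\[
d_p(\mu(t))\le C\,d_p(\mu^\ini)\qquad\text{for all }t\ge0,\ 1\le p\le\infty .
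\]
If $a_\sigma<0$ for some $\sigma$, and the network is equivariant or has $C^2$ coupling functions, then $\Sp^M$ is unstable.
\end{theorem}

\begin{proof}
Choose $\theta(0)$ to realize the distances $W_p(\mu^\ini_\sigma,\Sp)$, so that $D(0)\le d_p(\mu^\ini)$. If $d_p(\mu^\ini)$ is below the threshold of Lemma~\ref{lem:capture}, take $L^p$ norms in~\eqref{eq:pointwise}. Otherwise the estimate is trivial, since $d_p\le\pi$.

Now let $a_\sigma<0$. Replace $\delta_{\theta_\sigma}$ in $\delta_\theta$ by $\frac12(\delta_{\theta_\sigma}+\delta_{\theta_\sigma+\psi})$. These states have $d_1=|\psi|/2$ and form an invariant set. The induced flow on $X$ agrees with~\eqref{eq:test} on $\Delta$ and satisfies $\dot\psi=\partial_\psi F_\sigma(\theta,0)\psi+o(\psi)$. In the equivariant case the coefficient is the positive constant $-a_\sigma$, and we are done.

In the $C^2$ case take an ergodic measure $m$ on $\Delta$ with $\lambda(m)>0$. At $m$-almost every $x$, each tangent vector transverse to $\Delta$ grows exponentially. Hence the sum $E^u(x)$ of the Oseledets spaces with positive exponents is not tangent to $\Delta$. By the unstable manifold theorem for $C^2$ diffeomorphisms~\cite{Ruelle}, through almost every $x$ there is a $C^1$ disc, tangent to $E^u(x)$, whose points have backward orbits asymptotic to that of $x$. This disc contains a point outside $\Delta$. Its backward orbit provides initial states arbitrarily close to $\Sp^M$ that all reach the same positive distance from $\Sp^M$.
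\end{proof}

\subsection{Almost Asymptotic Stability}

The idea that only one oscillator can escape the cluster appears in~\cite{BCM} and~\cite{BBK}. It holds over any motion on $\Sp^M$, in quantitative form.

\begin{theorem}\label{thm:attract}
Let $0<a'_\sigma<a_\sigma$ and $0<b_\sigma'<b_\sigma$ for all $\sigma$. There is a constant $C$ such that, if $\|\tilde\K-\K\|$ and $D(0)$ are small enough, each population has exactly one initial phase $\xi_\sigma^*$ with $\Psi^\sigma_t(\xi_\sigma^*)\not\to0$, and
\begin{equation}\label{eq:profile}
|\Psi^\sigma_t(\xi)|\le C\min\big\{1,\ e^{-a_\sigma't}\,|\xi-\xi_\sigma^*|^{-a_\sigma'/b_\sigma'}\big\}\qquad\text{for all }\xi\in\S,\ t\ge0 .
\end{equation}
The solution converges to $\Sp^M$ if and only if $\nu_\sigma(0)$ has no atom at $\xi^*_\sigma$ for any $\sigma$. In particular, all nearby atomless measures converge. If $\mu^\ini_\sigma$ has a bounded density, then $W_p(\mu_\sigma(t),\Sp)=O(e^{-ct})$ for $p<\infty$ and every $c<\min(a'_\sigma,b'_\sigma/p)$.
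\end{theorem}

\begin{proof}
We omit $\sigma$. Take $\eta$ from Lemma~\ref{lem:capture}. Every invariant measure carried by $K=\{|\psi|\ge\eta\}$ has $\lambda(m)>b'$, so we may assume that the lower bound of Lemma~\ref{lem:avg} holds for $K$ with $c=b'$.

View $\Psi_t$ as an increasing diffeomorphism of $[0,2\pi]$. By~\eqref{eq:capture}, the sets on which $\Psi_t\to0$ and $\Psi_t\to2\pi$ are relatively open. They are disjoint and nonempty, so some point $\xi^*$ lies in neither, and $|\Psi_t(\xi^*)|>2\eta$ for all $t$. The set
\[
B_t=\{\xi:\Psi_s(\xi)\in[\eta,2\pi-\eta]\text{ for }0\le s\le t\}
\]
is an interval that contains $\xi^*$. On it $\Psi_t'\ge C^{-1}e^{b't}$, so $|B_t|\le Ce^{-b't}$. Thus for $\xi\ne\xi^*$ the first time $T(\xi)\ge0$ at which $|\Psi_t(\xi)|\le\eta$ is finite, and $|\xi-\xi^*|\le Ce^{-b'T(\xi)}$. By~\eqref{eq:capture} we have $|\Psi_t(\xi)|\le Ce^{-a'(t-T(\xi))}$ for $t\ge T(\xi)$, and for smaller $t$ this is trivial. Combining the two bounds gives~\eqref{eq:profile}.

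Without an atom at $\xi^*$, dominated convergence gives $\nu(t)\to\delta_0$. With such an atom, a positive mass stays at distance $2\eta$ or more from $0$, while the positive mass that starts in $[-\eta,\eta]$ tends to $0$. The last claim follows from the elementary estimate, for $t\ge1$,
\begin{equation}\label{eq:integral}
\int_0^1\min\{1,e^{-at}x^{-a/b}\}^p\,\d x\asymp e^{-bt}+e^{-pat}\int_{e^{-bt}}^1x^{-pa/b}\,\d x\asymp
\begin{cases}e^{-\min(pa,b)t},&b\ne pa,\\ te^{-bt},&b=pa.\end{cases}
\end{equation}
\end{proof}

\subsection{Necessity of the Conditions}

For the converse we turn an offending invariant measure into a periodic orbit, in the spirit of Ma\~n\'e's ergodic closing lemma~\cite{Mane}. We only need a $C^0$ closing, but the projection of the closed curve to $\S^M$ must be embedded.

\begin{lemma}\label{lem:closing}
Let $m$ be an ergodic measure of a test flow and let $\eps>0$. There is a smooth $T$-periodic curve $(\hat\theta,\hat\psi)$ within $\eps$ of the support of $m$, and contained in $\Delta$ if $m(\Delta)=1$, such that
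\[
|\hat\theta'-f(\hat\theta)|<\eps,\qquad|\hat\psi'-F(\hat\theta,\hat\psi)|<\eps,\qquad\Big|\frac1T\int_0^T\partial_\psi F(\hat\theta,\hat\psi)\,\d t-\lambda(m)\Big|<\eps .
\]
Either the curve is constant or $\hat\theta\colon\R/T\Z\to\S^M$ is an embedding.
\end{lemma}

\begin{proof}
It suffices to find a $C^1$ curve, which can then be smoothed. Denote the test flow by $\varphi_t$, the projection of $m$ to $\S^M$ by $\bar m$ and the conditional measures by $m_\theta$. The flow preserves the order of the fibres $[0,2\pi)$. Hence $m_\theta([0,\psi])$ is an invariant function, and so it is constant $m$-almost everywhere. This forces almost every $m_\theta$ to be a Dirac mass $\delta_{u(\theta)}$. Keep only those points of the support of $m$ that are generic for $m$ and whose orbit lies in the graph of $u$ at almost all times. They form a strictly invariant graph of full measure, which we again call the graph of $u$. If $\bar m$ is carried by an equilibrium or a periodic orbit, the graph over it is the desired curve.

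Otherwise almost no point is periodic. Take a flat disc $\Sigma_0$ transverse to $f$, centred at a regular point of the support of $\bar m$, and $t_0>0$ such that $\Sigma_0\times[-t_0,0]$ is an embedded flow box. In this box $\bar m=m_0\otimes\d t$ for a measure $m_0\neq 0$ on $\Sigma_0$, and the first return map to any closed ball $\Sigma\subset\Sigma_0$ preserves $m_0$. By the theorems of Lusin and Egorov there are $T_0$ and a compact set $Q$ in the interior of $\Sigma_0$, with $m_0(Q)>0$, such that $u$ is defined and continuous on $Q$ and
\[
\Big|\frac1t\int_0^t\partial_\psi F\big(\varphi_s(\theta,u(\theta))\big)\,\d s-\lambda(m)\Big|<\frac\eps2\qquad\text{for }\theta\in Q,\ t\ge T_0 .
\]
Let $\Sigma$ be a small ball centred at a nonperiodic $m_0$-density point of $Q$. Then all return times to $\Sigma$ exceed $T_0$, and $m_0(Q\cap\Sigma)>m_0(\Sigma)/2$. Hence some $\theta^0\in Q\cap\Sigma$ has its \emph{first} return $\theta^1$, at a time $T$, in $Q\cap\Sigma$. The points $x^i=(\theta^i,u(\theta^i))$ satisfy $\varphi_T(x^0)=x^1$, and their distance tends to $0$ as $\Sigma$ shrinks.

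Follow $\varphi_t(x^0)$ for $0\le t\le T-t_0$. For $T-t_0\le t\le T$ follow $\varphi_{t-T}(x(t))$, where $x(t)$ runs along the segment from $x^1$ to $x^0$, is constant near both ends, and has speed $O(|x^1-x^0|/t_0)$. This is a closed $C^1$ curve, and it satisfies the three inequalities when $\Sigma$ is small. Because $T$ is a first return time, the projection of the first piece is injective and meets the box $\Sigma\times[-t_0,0]$ only at its endpoints. The projection of the second piece is a graph over the time coordinate of that box. So $\hat\theta$ is an embedding.
\end{proof}

\begin{lemma}\label{lem:destroy}
If $a_\sigma\le0$ for some $\sigma$, then $\Sp^M$ is unstable for networks arbitrarily close to $\K$. If $a_\tau>0$ for all $\tau$ and $b_\sigma\le0$ for some $\sigma$, then $\Sp^M$ fails to be almost asymptotically stable for networks arbitrarily close to $\K$.
\end{lemma}

\begin{proof}
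Given $C^1$ functions $f^1\colon\S^M\to\R^M$ and $F^1\colon X\to\R$ with $F^1(\theta,0)=0$, define
\[
(\tilde\K_\tau\mu)(\phi)=(\K_\tau\mu)(\phi)+\int\Big(f^1_\tau(\alpha)+\mathbf 1_{\tau=\sigma}F^1(\alpha,\phi-\alpha_\sigma)\Big)\,\d\mu_1(\alpha_1)\cdots\d\mu_M(\alpha_M).
\]
The $\sigma$th test flow of $\tilde\K$ is generated by $(f+f^1,F_\sigma+F^1)$, and $\|\tilde\K-\K\|\le\|f^1\|_\infty+\sup_\theta\|F^1(\theta,\cdot)\|_{C^1}$.

In the first case choose an ergodic $m$ on $\Delta$ with $\lambda(m)\ge0$. In the second case, \eqref{eq:capture} and Poincar\'e recurrence show that all invariant measures with $m(\Delta)=0$ are carried by $\{|\psi|\ge\eta\}$. So there is an ergodic one with $\lambda(m)\le0$. Let $\Gamma=(\hat\theta,\hat\psi)$ be the curve of Lemma~\ref{lem:closing}.

Take tubular coordinates $(s,y)\in\R/T\Z\times\R^{M-1}$ in which $\hat\theta(s)=(s,0)$, and let $Y$ be the vector field $\dot s=1$, $\dot y=-y$. If the curve is constant, put $y=\theta-\hat\theta$ and omit $s$ throughout. Let $0\le\chi_1\le1$ be a smooth cutoff that equals $1$ near $\hat\theta$ and is supported in the part of the tube where $|Y-f|<\eps$. Set $f^1=\chi_1(Y-f)$. Along an $\eps_1$-perturbation of the new test flow we then have, near $\hat\theta$,
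\begin{equation}\label{eq:tube}
\dot s=1+O(\eps_1),\qquad\dot y=-y+O(\eps_1).
\end{equation}

\emph{First case.} Take $F^1=2\eps\sin\psi$. Then $\Gamma\subset\Delta$ is an orbit of the new test flow with exponent greater than $\eps$. Suppose that $\Sp^M$ is stable for $\tilde\K$. Start with $\theta(0)=\hat\theta(0)$, $\nu_\sigma(0)=\frac12(\delta_0+\delta_\xi)$ and $\nu_\tau(0)=\delta_0$ for $\tau\ne\sigma$. Then $D(t)=d_1(\mu(t))=|\Psi^\sigma_t(\xi)|/2$ is uniformly small for small $\xi>0$. By Lemma~\ref{lem:rel} for $\tilde\K$ and~\eqref{eq:tube}, all oscillators that start in $[0,\xi]$ stay as close to $\Gamma$ as we like. Lemma~\ref{lem:avg} with $K=\Gamma$ gives $\Psi^\sigma_t(\xi)\ge C^{-1}e^{\eps t}\xi$, a contradiction.

\emph{Second case.} For $\eps\le\eta/2$ we have $|\hat\psi|\ge\eta/2$. Fix a smooth cutoff $\chi_2$ that equals $1$ near $0$ and is supported in $(-\eta/2,\eta/2)$. With $\zeta=\psi-\hat\psi(s)$, set
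\[
F^1(\theta,\psi)=\chi_1(\theta)\chi_2(\zeta)\Big(\hat\psi'(s)-F_\sigma(\hat\theta(s),\hat\psi(s))-2\eps\sin\zeta\Big).
\]
Then $\|\tilde\K-\K\|\le C\eps$, and $\Gamma$ is an orbit of the new test flow. Along an $\eps_1$-perturbation of that flow,
\[
\dot\zeta=\ell(s)\zeta+o(\zeta)+O(|y|+\eps_1),
\]
where the periodic function $\ell=\partial_\psi F_\sigma(\hat\theta,\hat\psi)-2\eps$ has mean $\bar\ell<0$. Choose a periodic $L$ with $L'=\ell-\bar\ell$. The variable $\zeta_1=e^{-L(s)}\zeta$ obeys the same equation with $\bar\ell$ in place of $\ell(s)$. Together with~\eqref{eq:tube}, this shows that the region $\{|\zeta_1|\le\rho,\ |y|\le\rho^2\}$ is forward invariant for small $\rho$ and $\eps_1\le\rho^3$. We take $\rho$ so small that $|\psi|\ge\eta/4$ there.

Let $\theta(0)=\hat\theta(0)$, and let $\mu^\ini$ have positive densities and arbitrarily small $D(0)$. Lemma~\ref{lem:capture} gives $D(t)\le CD(0)$, so by Lemma~\ref{lem:rel} for $\tilde\K$ the condition on $\eps_1$ is met. A positive mass of population $\sigma$ therefore stays in the invariant region, while by~\eqref{eq:capture} a positive mass tends to $0$. The solution does not converge to $\Sp^M$.
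\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\K$ be any network. Then $\Sp^M$ is robustly stable if and only if $a_\sigma>0$ for all $\sigma$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] $a_\sigma>0$ and $b_\sigma>0$ for all $\sigma$.
\item[(ii)] $\Sp^M$ is robustly almost asymptotically stable.
\item[(iii)] There are $C,c>0$ such that, for all $\theta\in\S^M$ and all small $\kappa>0$, the solution of $\K$ with $\mu_\sigma^\ini=(1-\kappa)\delta_{\theta_\sigma}+\kappa\Leb$, $\sigma\in[M]$, satisfies $d_1(\mu(t))\le C\kappa e^{-ct}$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim and the equivalence of (i) and (ii) follow from Theorems~\ref{thm:stable} and~\ref{thm:attract} and Lemma~\ref{lem:destroy}. For the solutions in (iii) take $\theta(0)=\theta$. If $\kappa\le1/2$, the atom is an optimal centre, so
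\[
d_1(\mu(t))=D(t)=\kappa\max_\sigma\int|\Psi^\sigma_t|\,\d\Leb\le\pi\kappa .
\]
Thus (i) implies (iii) by~\eqref{eq:profile} and~\eqref{eq:integral}.

Assume (iii), and let $\kappa\to0$ at fixed $t$. By Lemma~\ref{lem:rel} and Gronwall's lemma, each test flow itself satisfies
\begin{equation}\label{eq:absorb}
\int|\Psi_t|\,\d\Leb\le Ce^{-ct}\qquad\text{for every starting point }\theta .
\end{equation}
Choose $\rho\in(0,1)$ so that $\partial_\psi F_\sigma(\theta,\cdot)$ varies by at most $c/4$ over distances up to $\rho$.

Suppose that $a_\sigma\le0$. By Birkhoff's theorem some orbit in $\Delta$ satisfies $\int_{-s}^0\partial_\psi F_\sigma\ge-C_1-cs/4$ for all $s\ge0$, with a constant $C_1>0$. Put $r_t=\rho e^{-C_1-ct/2}$. By the continuation argument of Lemma~\ref{lem:arc}, the arc $[-r_t,r_t]$ at time $0$, flowed backward, stays in $[-\rho,\rho]$ down to time $-t$. So every oscillator with $|\psi(-t)|>\rho$ has $|\psi(0)|>r_t$. For large $t$ this contradicts~\eqref{eq:absorb} with starting point $\theta(-t)$.

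Hence all $a_\sigma$ are positive. If $b_\sigma\le0$, then as in Lemma~\ref{lem:destroy} there is an ergodic measure on $\{|\psi|\ge\eta\}$ with $\lambda(m)\le0$. So some orbit in this set satisfies $\int_0^s\partial_\psi F_\sigma\le C_1+cs/4$ for all $s\ge0$. Take $\rho\le\eta/2$. The arc of radius $r_t$ about its starting point stays within $\rho$ of this orbit up to time $t$. Then $\int|\Psi_t|\,\d\Leb\ge\eta r_t/2\pi$, which again contradicts~\eqref{eq:absorb}.
\end{proof}

\begin{remark}\label{rem:norm}
The distance~\eqref{eq:norm} does not control derivatives in the variables $\alpha$. However, averaging a coupling function over $n$ independent copies of $\alpha$ leaves the velocity field unchanged and divides each such derivative by $n$. So if the order of the interactions may be raised, the perturbations in Lemma~\ref{lem:destroy} can be written with all first partial derivatives small.

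For equivariant networks, a pairwise term $\eps\int k(\gamma-\phi)\,\d\mu_\sigma(\gamma)$ with smooth $k$ is enough, and it preserves the form~\eqref{eq:BBK}. If $a_\sigma\le0$, take $k=-\sin$ and apply Theorem~\ref{thm:stable}. If all $a_\tau$ are positive and $z\ne0$ is a zero of $F_\sigma$ with $F'_\sigma(z)\le0$, take $k(0)=k(-z)=0<k'(-z)$. Then $z$ becomes attracting, and a small arc around it traps mass for ever.
\end{remark}

\subsection{The Exact Rate of Convergence}

\begin{theorem}\label{thm:rate}
Let the network be equivariant, with Lipschitz derivatives $\partial_\phi G_\sigma$ and $a_\sigma,b_\sigma>0$ for all $\sigma$. Let $\mu(t)$ converge to $\Sp^M$, and let the initial densities be bounded above and below by positive constants. Then for $1\le p<\infty$ and $t\ge1$,
\[
W_p(\mu_\sigma(t),\Sp)\asymp\begin{cases}e^{-\min(a_\sigma,\,b_\sigma/p)\,t},&b_\sigma\ne pa_\sigma,\\ t^{1/p}e^{-a_\sigma t},&b_\sigma=pa_\sigma,\end{cases}
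\]
with constants that depend on the solution and on $p$. The upper bound needs only bounded densities.
\end{theorem}

\begin{proof}
After a shift of time, Theorem~\ref{thm:attract} applies and $D(t)$ decays exponentially. We use the notation of its proof. The Lipschitz assumption gives $\|\tilde F(t,\cdot)-F\|_{C^1}\le CD(t)$, which is integrable in $t$. The function $F$ has exactly one zero $z\ne0$, and $F'(z)=b$. On $[\eta,2\pi-\eta]$ we therefore have
\[
\frac{\d}{\d t}|\psi-z|\ge c|\psi-z|-CD(t)
\]
for almost every $t$. Integrating shows that $\int_0^t|\Psi_s(\xi)-z|\,\d s\le C$ for all $\xi\in B_t$. Since $F'$ is Lipschitz, it follows that $\Psi_t'\asymp e^{bt}$ on $B_t$.

Let $\xi\in B_0\setminus\{\xi^*\}$ and $T=T(\xi)$. The interval between $\xi$ and $\xi^*$ lies in $B_T$, and its image under $\Psi_T$ has length between $\eta$ and $2\pi$. Hence $|\xi-\xi^*|\asymp e^{-bT}$. Once an oscillator has entered $[-\eta,\eta]$, it obeys $\frac{\d}{\d t}\log|\psi|=-a+O(|\psi|+D(t))$, and the error is integrable by~\eqref{eq:capture}. Altogether,
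\[
|\Psi_t(\xi)|\asymp\min\{1,e^{-at}|\xi-\xi^*|^{-a/b}\}\quad\text{for }|\xi|\ge\eta,\qquad|\Psi_t(\xi)|\asymp e^{-at}|\xi|\quad\text{for }|\xi|<\eta .
\]
By~\eqref{eq:integral}, $V(t)=W_p(\nu(t),\delta_0)$ has the claimed order, and $W_p(\nu(t),\Sp)\le V(t)$.

For the reverse inequality let $\psi_t$ be an optimal centre for $\nu(t)$, and let $w_r>0$ be the initial mass of $[-r,r]$, where $r<\eta$. Minkowski's inequality on this arc gives
\[
|\psi_t|\le w_r^{-1/p}\,W_p(\nu(t),\Sp)+Cre^{-at}.
\]
Since $V(t)\ge ce^{-at}$, we can fix $r$ so that the last term is at most $V(t)/2$. Now $V(t)\le W_p(\nu(t),\Sp)+|\psi_t|$ yields $V(t)\le CW_p(\nu(t),\Sp)$.
\end{proof}

\subsection{Convergence to Cluster States}

We next allow $b_\sigma<0$. Following Conley~\cite{Conley}, call $x\in X$ \emph{chain recurrent} if for every $\eps>0$ some $C^1$ curve of duration at least $1$ solves~\eqref{eq:test} up to an error $\eps$ and has both ends within $\eps$ of $x$. These points form a compact set $\mathcal R_\sigma$.

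\begin{lemma}\label{lem:chain}
For every $\rho>0$ there is $\eps>0$ such that each oscillator of an $\eps$-perturbation on $[0,\infty)$ ends up within $\rho$ of $\mathcal R_\sigma$.
\end{lemma}

\begin{proof}
Otherwise, for each $n$ some oscillator of a $1/n$-perturbation accumulates, as $t\to\infty$, at a point $x_n$ at distance at least $\rho$ from $\mathcal R_\sigma$. Every limit point of $(x_n)$ is chain recurrent, a contradiction.
\end{proof}

For an equivariant network the relative flows are generated by
\[
\F_\sigma(\nu(t),\psi):=(\K_\sigma\nu(t))(\psi)-(\K_\sigma\nu(t))(0).
\]
If also $a_\sigma>0$, approximate solutions of $\dot\psi=F_\sigma(\psi)$ cannot leave a small neighbourhood of $0$, and they can cross a point where $F_\sigma\ne0$ in one direction only. So $\mathcal R_\sigma$ lies over the zeros of $F_\sigma$.

\begin{theorem}\label{thm:cluster}
Let $a_\sigma>0$ for all $\sigma$. Suppose that each $\mathcal R_\sigma$ is a disjoint union of compact sets $\mathcal R_\sigma^-$ and $\mathcal R_\sigma^+$ whose invariant measures have $\lambda<0$ and $\lambda>0$, respectively. There are $n$ and $c>0$ such that the following holds for every solution with $D(0)$ small enough.
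\begin{enumerate}
\item[(a)] For each $\sigma$ there is a set $E_\sigma\subset\S$ of at most $n$ points such that any two oscillators that start in the same component of $\S\setminus E_\sigma$ have distance $O(e^{-ct})$. In particular, $\mu_\sigma(t)$ is asymptotic to a sum of at most $2n$ moving Dirac masses with constant weights.
\item[(b)] If the network is equivariant, the hypothesis holds whenever all zeros of all $F_\sigma$ are simple. In that case $\nu(t)$ converges to a state $\nu^\infty$ in which each population is a rigidly rotating sum of Dirac masses. The atoms of $\nu^\infty_\sigma$ lie within $O(D(0))$ of distinct zeros of $F_\sigma$. If $\mu^\ini_\sigma$ is atomless, only attracting zeros occur, and if it has full support, all attracting zeros occur.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By compactness the exponents on $\mathcal R^\pm_\sigma$ are bounded away from $0$, so Lemma~\ref{lem:arc} applies to both sets. Fix a small $\rho$. By Lemmas~\ref{lem:capture} and~\ref{lem:chain}, each oscillator ends up within $\rho$ of exactly one of them. Let $E_\sigma$ be the set of initial phases that end up near $\mathcal R^+_\sigma$.

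Suppose that the oscillator $\xi$ stays near $\mathcal R_\sigma^+$ from time $s$ on. The arc of radius $\eta$ about $\Psi_t(\xi)$ pulls back at time $s$ to an arc of length $O(e^{-c(t-s)})$. So any other oscillator is at distance greater than $\eta$ from it for all large $t$, and $E_\sigma$ has at most $2\pi/\eta$ points. If $\xi\notin E_\sigma$, some neighbourhood of $\xi$ is contracted at rate $c$. Any compact arc in $\S\setminus E_\sigma$ is covered by finitely many such neighbourhoods.

(b) Take $2\rho\le\eta$. Each oscillator ends up within $\rho$ of one zero. By the argument above, at most one oscillator does so at each repelling zero, and those at the same attracting zero approach each other. The $\rho$-arcs about the attracting zeros are forward invariant. This gives the last sentence of (b), once we have shown convergence.

Label by $j$ the pairs $(\sigma,z_j)$, $z_j\ne0$, at which some oscillator ends up. Let $y_j(t)$ be one such oscillator, $w_j$ the mass of all of them, and $\lambda_j=F_\sigma'(z_j)$. By~\eqref{eq:capture}, $|w|:=\sum_jw_j=O(D(0))$. Let $\nu^y$ be the state with masses $w_j$ at $y_j$ and the remaining mass of each population at $0$. Then $\nu(t)-\nu^{y(t)}\to0$, so
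\[
\dot y_j=P_j(y)+o(1),\qquad P_j(y)=\F_\sigma(\nu^y,y_j).
\]
We use the maximum norm. The map $y\mapsto\nu^y$ is $|w|$-Lipschitz for $W_1$, and $\partial_\psi\F_\sigma$ is continuous. So for small $\rho$, and then small $|w|$, we have on the cube $\|y-z\|\le\rho$
\[
|P_j(y)-P_j(y')-\lambda_j(y_j-y_j')|\le\tfrac12|\lambda_j|\,\|y-y'\|,\qquad P_j(z)=O(|w|).
\]
Hence $y\mapsto(y_j-P_j(y)/\lambda_j)_j$ is a contraction of the cube. Its fixed point $y^\infty$ satisfies $P(y^\infty)=0$ and $\|y^\infty-z\|=O(|w|)$, so $\nu^\infty=\nu^{y^\infty}$ rotates rigidly. For large $t$ the bounded function $u=y-y^\infty$ satisfies $|\dot u_j-\lambda_ju_j|\le\frac12|\lambda_j|\|u\|+o(1)$. Apply variation of constants, forward in time if $\lambda_j<0$ and backward from $t=\infty$ if $\lambda_j>0$. It gives $\limsup\|u\|\le\frac12\limsup\|u\|$, so $u\to0$.
\end{proof}

\section{The Critical Cases}\label{sec:critical}

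One would like to drop the word ``robustly'' from Theorem~\ref{thm:main} by adding conditions for the cases $a_\sigma=0$ and $b_\sigma=0$. We show that such conditions cannot depend on the test flows alone and cannot be effectively checkable. Let
\[
Z_\sigma=\int e^{i\phi}\,\d\mu_\sigma,\qquad x_\sigma=1-|Z_\sigma|^2,\qquad c_\sigma=2\int\big(\Im(Z_\sigma e^{-i\phi})\big)^2\,\d\mu_\sigma\ge0 .
\]
The vector $x$ is continuous in $\mu$ and vanishes exactly on $\Sp^M$, so it can replace $d_1$ in the definition of stability. Differentiating $|Z_\sigma|^2$ shows that
\begin{equation}\label{eq:xdot}
(\K_\sigma\mu)(\phi)=h_\sigma(\mu)\Im(Z_\sigma e^{-i\phi})\qquad\text{implies}\qquad\dot x_\sigma=-c_\sigma h_\sigma .
\end{equation}
If $\mu_\sigma$ consists of two atoms of equal mass, then $x_\sigma$ can take any value in $[0,1]$, and $c_\sigma=2x_\sigma(1-x_\sigma)$.

\subsection{Undecidability of Stability}

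Korda~\cite{Korda} proved that there are integers $N$ and $n$ for which no algorithm decides, given a homogeneous polynomial vector field of degree $n$ on $\R^N$ with rational coefficients, whether the origin is Lyapunov stable. Only the last sentence of the next theorem uses this result.

\begin{theorem}\label{thm:undecidable}
From any polynomial vector field $P$ on $\R^N$ with rational coefficients and $P(0)=0$, one can compute an equivariant network with $M=N+1$ populations such that
\begin{itemize}
\item its coupling functions are trigonometric polynomials with rational coefficients, and all $F_\sigma$ vanish;
\item $\Sp^M$ is stable if and only if the origin is Lyapunov stable for $\dot Y=P(Y)$.
\end{itemize}
Consequently, for some fixed $M$, no algorithm decides whether $\Sp^M$ is stable for such networks.
\end{theorem}

\begin{proof}
Put $Y_i=x_i-x_M$ for $i\le N$, and define
\[
Q_M=4Y\cdot P(Y),\qquad Q_i=x_MP_i(Y)+Q_M,\qquad h_\sigma=-Q_\sigma\prod_{\tau\ne\sigma}c_\tau .
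\]
The quantities $x_\tau$, $c_\tau$ and $\Im(Z_\tau e^{-i\phi})$ are integrals of $1-\cos(\alpha-\beta)$, $2\sin(\alpha-\gamma)\sin(\beta-\gamma)$ and $\sin(\gamma-\phi)$ against powers of $\mu_\tau$. So the velocity fields in~\eqref{eq:xdot} define a network of the required kind. With $\bar c=\prod_\tau c_\tau\ge0$, every solution satisfies
\[
\dot Y=\bar c\,x_M\,P(Y),\qquad\dot x_M=4\bar c\,Y\cdot P(Y).
\]
Thus $Y$ follows a forward orbit of $P$ up to a change of time, and $x_M^2-4|Y|^2$ is constant. If the origin is stable, then $Y$, and with it $x$, stays small.

If the origin is unstable, there are $\eps\in(0,1/6)$ and arbitrarily small $Y^0\ne0$ whose orbits reach $|Y|=\eps$. Give each population two atoms of equal mass, with $x_M=2|Y^0|$ and $x_i=x_M+Y_i^0$. Then $x_M=2|Y|$ for all time. Until $|Y|=\eps$ we have $|Y|\le x_\sigma\le3|Y|\le1/2$, so $\bar c\,x_M$ is bounded below on this orbit segment. The solution traverses it in finite time and reaches $x_M=2\eps$.
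\end{proof}

\subsection{Hardness for Phase-Difference Coupling}

The networks above are not of the form~\eqref{eq:BBK}. Within that form we encode copositivity of a matrix. For NP-hardness of stability problems for ordinary differential equations, see~\cite{AMT}. Let $A$ be a symmetric $M\times M$ matrix, and let $q$ be the minimum of $w\cdot Aw$ over all $w\ge0$ with $|w|:=\sum_\sigma w_\sigma=1$. For $k\in\{0,1\}$ consider~\eqref{eq:BBK} with $\omega_\sigma=0$, $r^\sigma=(1,\dots,M)$ and
\[
g_\sigma(\alpha,\gamma)=\sin\gamma\,\Big(k\cos^2\gamma+\sum_\tau A_{\sigma\tau}(1-\cos\alpha_\tau)\Big).
\]
The test flows are given by $F(\psi)=-k\sin\psi\cos^2\psi$ and do not depend on $A$.

\begin{theorem}\label{thm:NP}
For $k=0$ we have $a_\sigma=0$, and $\Sp^M$ is stable if $q>0$ and unstable if $q<0$. For $k=1$ we have $a_\sigma=1$ and $b_\sigma=0$, and $\Sp^M$ is almost asymptotically stable if $q>0$ but not if $q<0$. Deciding either property is NP-hard.
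\end{theorem}

\begin{proof}
Let $k=0$. Then~\eqref{eq:xdot} holds with $h=Ax$, so $V=x\cdot Ax$ satisfies $\dot V=-2\sum_\sigma c_\sigma(Ax)_\sigma^2\le0$. If $q>0$, then $V\asymp|x|^2$, which gives stability. If $q<0$, give each population two atoms of equal mass, with $x$ arbitrarily small and $V<0$. While all $x_\sigma\le1/2$, the Cauchy--Schwarz inequality gives
\[
\dot V\le-2\sum_\sigma x_\sigma(Ax)_\sigma^2\le-4V^2/M\le-4V(0)^2/M .
\]
Since $V$ is bounded, some $x_\sigma$ reaches $1/2$.

Let $k=1$, and let $J_\pm$ be the arcs of small radius $\rho$ about $\pm\pi/2$. Suppose that $\nu_\tau=(1-w_\tau)\delta_0+w_\tau\nu'_\tau$, where $\nu_\tau'$ is carried by $J_+\cup J_-$ and $|w|\le\rho$. Then $x_\tau=2w_\tau+O(\rho|w|)$, and
\[
\F_\sigma(\nu,\psi)=(1-w_\sigma)F(\psi)+w_\sigma\!\int\!\big(F(\psi-\gamma)-F(-\gamma)\big)\d\nu'_\sigma(\gamma)+(Ax)_\sigma\!\int\!\big(\sin(\gamma-\psi)-\sin\gamma\big)\d\nu_\sigma(\gamma).
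\]
For $\psi\in J_\pm$ the first integral is $O(\rho)$, because $\psi-\gamma$ and $-\gamma$ are within $2\rho$ of zeros of $F$. The second is $\mp1+O(\rho)$. Hence
\begin{equation}\label{eq:gate}
\pm\F_\sigma(\nu,\psi)=-(1-w_\sigma)|F(\psi)|-2(Aw)_\sigma+O(\rho|w|)\qquad\text{for }\psi\in J_\pm,
\end{equation}
with a constant that depends only on $A$. Fix $\rho$ so small that the error is at most $|q||w|/2$ and that Lemma~\ref{lem:arc} applies to the $\rho$-arcs about $0$ and $\pi$.

Suppose that $q>0$, and take an atomless solution with $D(0)$ small. By Lemma~\ref{lem:chain} each oscillator ends up within $\rho$ of a zero of $F$. As in the proof of Theorem~\ref{thm:cluster}, those near $0$ tend to $0$, and at most one in each population ends up near $\pi$. Let $w_\sigma$ be the mass that ends up in $J_+\cup J_-$. Then $|w|=O(D(0))$, and~\eqref{eq:gate} holds for $\nu(t)$ up to an error $o(1)$ as $t\to\infty$. If $w\ne0$, some $\sigma$ has $w_\sigma>0$ and $(Aw)_\sigma\ge q|w|$. In that population $\pm\dot\psi\le-q|w|$ on $J_\pm$ for large $t$, so no oscillator can end up there. This contradiction shows that $w=0$, and the solution converges to $\Sp^M$.

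Suppose that $q<0$. A minimizer $w^0$ has $(Aw^0)_\sigma=q$ whenever $w^0_\sigma>0$. Put $w=\kappa w^0$. In population $\sigma$, spread the mass $w_\sigma$ uniformly over $I=[\pi/2,\pi/2+\rho]$ and the rest uniformly over $[-r,r]$. By~\eqref{eq:pointwise} the second part stays within $Cr$ of $0$. So while the first parts remain in $I$, formula~\eqref{eq:gate} holds up to $O(r)$. For small $\kappa$, and then small $r$, it shows that $\F_\sigma>0$ at $\pi/2$ and $\F_\sigma<0$ at $\pi/2+\rho$ whenever $w_\sigma>0$. The first parts never leave $I$, and the solution does not converge.

Finally, let $B$ be the adjacency matrix of a graph with independence number $\iota$. By the Motzkin--Straus theorem~\cite{MS}, the minimum of $|w|_2^2+w\cdot Bw$ on the simplex is $1/\iota$. For $A=(2n-1)(\mathrm{Id}+B)-2\,\mathbf 1\mathbf 1^\top$ we get $q=(2n-1)/\iota-2$. This is negative if $\iota\ge n$ and positive otherwise. So either property decides the independent set problem.
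\end{proof}

\section{Application to Specific Networks}\label{sec:examples}

\subsection{One Population with Pairwise Coupling}

Let $M=1$ and $(\K\mu)(\phi)=\omega+\int g(\gamma-\phi)\,\d\mu(\gamma)$ with $g(0)=0$. Here there are two criteria that need no robustness.

\begin{proposition}\label{prop:pairwise}
If $g$ is real analytic, then $\Sp$ is stable if and only if $g$ is nondecreasing near $0$. If $g\in C^1$ is odd and $a=g'(0)>0$, then $\Sp$ is almost asymptotically stable if and only if $g>0$ on $(0,\pi)$ and $g'(\pi)<0$.
\end{proposition}

\begin{proof}
The case $g=0$ is trivial, so let $g(\gamma)=g_n\gamma^n+\dotsb$ with $g_n\ne0$. If $n$ is odd and $g_n>0$, we use the trapping argument of~\cite{BBK}. For small $\ell>0$ we have $c=\min_{0\le x\le\ell}(g(x)-g(x-\ell))>0$. Consider an arc of mass at least $1-\kappa$ that is transported by the flow. Whenever its length equals $\ell$, the length has derivative at most $-(1-\kappa)c+2\kappa\|g\|_\infty$, which is negative for small $\kappa$. Hence $d_1(\mu^\ini)<\kappa\ell/2$ implies $d_1(\mu(t))\le\ell+\pi\kappa$. In all other cases take masses $w$ and $1-w$ at distance $\psi$. Then
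\[
\dot\psi=wg(-\psi)-(1-w)g(\psi)=g_n\big((-1)^nw-(1-w)\big)\psi^n+O(\psi^{n+1}),
\]
and the coefficient is positive for $w=1/3$ or $w=2/3$.

For odd $g$ the stated condition means $b>0$, so it is sufficient. If it fails, there is $z\ne0$ with $g(z)=0$ and $g'(z)\ge0$. If $g'(z)>0$, a small arc around $z$ traps mass. If $g'(z)=0$, we use a shooting argument. Fix a small $\kappa>0$, and choose $\rho$ so that $g'\ge a/2$ within $\rho$ of $0$ and $|g'|\le\kappa a/16$ within $\rho$ of $\pm z$. Spread the masses $1-\kappa$ and $\kappa$ uniformly over arcs of radius $r<\rho/8$ about $0$ and $z+y$. Let $\ell(t)$ be the sum of the lengths of the two arcs, and $z+u(t)$ the difference of their barycentres. Put $W(t)=4re^{-\kappa at/4}$.

While $|u|+\ell\le\rho$, the velocity field has derivative at most $-\kappa a/4$ on both arcs. So $\ell\le W$ for as long as $|u|\le W$. Since $g$ is odd, the forces within each arc do not move its barycentre, and therefore $|\dot u|\le\kappa a(|u|+\ell)/16<|\dot W|$. Thus $u$ leaves $[-W,W]$ transversally as soon as it meets the boundary. The sets of $y\in[-4r,4r]$ that lead to an exit above and below are relatively open, disjoint and nonempty. So for some $y$ there is no exit. That solution starts within $r+\pi\kappa$ of $\Sp$ and tends to two clusters at distance $z$.
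\end{proof}

\begin{example}
For the Kuramoto model, $g=\sin$, we have $a=b=1$. For solutions as in Theorem~\ref{thm:rate} we get $W_1\asymp te^{-t}$, and $W_p^p\asymp e^{-t}$ for $p>1$. This removes the loss in the exponent of~\cite{CLP} for bounded densities on the circle, and shows that the upper bounds of~\cite{KL} are sharp and hold beyond Poisson kernels. For attention dynamics, $g(\gamma)=e^{\beta\cos\gamma}\sin\gamma$ with $\beta\ge0$, we have $a=e^\beta$ and $b=e^{-\beta}$. Hence $W_2\asymp\exp(-e^{-\beta}t/2)$ for such solutions, at every $\beta$. The bound in~\cite{CLPR}, which is global but requires small $\beta$, is $O(e^{-t/100})$.
\end{example}

\subsection{Several Populations with First-Harmonic Coupling}

Suppose that each $G_\sigma$ is a trigonometric polynomial of degree one in $\phi$, with arbitrary dependence on $\alpha$. Then $F_\sigma=P(\theta)\sin\psi+Q(\theta)(1-\cos\psi)$ for some functions $P,Q$. Along the test flow one has the identity
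\[
\frac{\d}{\d t}\log\sin^2(\psi/2)=\partial_\psi F_\sigma(\theta,0)+\partial_\psi F_\sigma(\theta,\psi),
\]
which reflects the M\"obius structure found in~\cite{WS}. Let $a_\sigma>0$. An invariant measure with $m(\Delta)=0$ is carried by $\{|\psi|\ge\eta\}$, so the left side has mean zero. The first term on the right has mean at most $-a_\sigma$. Hence $b_\sigma\ge a_\sigma$, and in this class robust stability already implies almost asymptotic stability.

This covers the network $(\K_\sigma\mu)(\phi)=\omega_\sigma+\sum_\tau K_{\sigma\tau}\int\sin(\gamma-\phi-\alpha_{\sigma\tau})\,\d\mu_\tau(\gamma)$. Its synchrony is robustly stable if and only if each function $\sum_\tau K_{\sigma\tau}\cos(\theta_\tau-\theta_\sigma-\alpha_{\sigma\tau})$ has positive mean for every invariant measure of the motion on $\Sp^M$, even when that motion is chaotic. It also covers the model of~\cite{SA}, with pairwise, triplet and quadruplet strengths $K_1,K_2,K_3$, for which the stability results of~\cite{BBK} require $K_2=0$. There $F(\psi)=-K\sin\psi$ with $K=K_1+K_2+K_3$. Synchrony is unstable for $K<0$. For $K>0$ it attracts all nearby atomless measures, with $W_1\asymp te^{-Kt}$ for the solutions of Theorem~\ref{thm:rate}.

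\section{Discussion and Outlook}\label{sec:outlook}

The dynamics near synchrony, although infinite-dimensional, is decided by $M$ flows on a torus of dimension $M+1$. Their exponents on $\Delta$ decide robust stability, and their exponents away from $\Delta$ decide whether the outlying oscillators rejoin the cluster. In the critical cases the outliers interact through their own small masses, and Section~\ref{sec:critical} shows that this interaction can be as complicated as a general polynomial differential equation.

Some questions remain open. For networks that are not equivariant, we have not proved that the exponent conditions are necessary when only $C^1$-small perturbations of a fixed order are allowed; compare Remark~\ref{rem:norm}. Within the form~\eqref{eq:BBK} we have shown that the critical cases are NP-hard, but not that they are undecidable. Finally, our convergence results are local and concern identical oscillators in synchronized populations. The nonlinear stability of patterns that contain splay populations, which~\cite{BBK} raises with a view to heteroclinic cycles, requires other methods.

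\end{document}
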